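\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\D}{\mathop{}\!\mathrm{d}}
\let\phi\varphi
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inp}[2]{\langle}{\rangle}{#1, #2}

\begin{document}

\title[A short proof for the critical GFF on regular trees]
{A short proof of the critical and near-critical asymptotics for level sets
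of the Gaussian free field on regular trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Černý and Locher proved that the level sets of the Gaussian free field on
  the $(d+1)$-regular tree, $d\ge2$, do not percolate at the critical height,
  and found the exact asymptotics of the tail of the critical cluster size
  and of the near-critical percolation probability. We deduce all three
  results from one integral identity and one compactness argument. The
  near-critical expansion is obtained in a slightly stronger form.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the level sets of the Gaussian free field on a regular
tree, at and just below the critical height. We give a short common proof of
the three theorems of Černý and Locher \cite{CL23}: the critical cluster is
finite, its size has a tail of order $t^{-1/2}$, and the percolation
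probability vanishes linearly at the critical height, with explicit constants
in the last two statements.

On $\mathbb Z^d$, level-set percolation of the free field has been studied
since the 1980s, see \cite{BLM87}. Its phase transition is non-trivial
\cite{RS13} and sharp \cite{DGRS23}, and for the variant on metric graphs
several critical exponents were determined in \cite{DPR23}. On regular trees,
Sznitman \cite{Szn16} identified the critical height $h^*$ as the height at
which the top eigenvalue of an integral operator equals one, and Abächerli
and Černý \cite{AC20} described the phases on either side of it. The critical
point itself was treated in \cite{CL23}. The sequel \cite{CL25} adds the
one-arm asymptotics and scaling limits.

Each theorem of \cite{CL23} has its own proof there. The first uses a
martingale and growth bounds on the critical eigenfunction $\chi$. The second
uses an eigenfunction expansion, a spectral gap and hypercontractivity. The
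third, which is the longest, combines a uniqueness theorem from \cite{AC20}
with the Crandall--Rabinowitz bifurcation theorem \cite{CR71}, and requires
the first and second Fréchet derivatives of a non-linear operator. None of
these tools is used below. We quote only Sznitman's result on $\chi$, which
is needed to state the theorems, and Karamata's Tauberian theorem.

The main point is to test the branching recursion at \emph{every} height
$h\le h^*$ against the \emph{critical} eigenfunction. The linear terms then
cancel, apart from an integral over the short interval $[h,h^*]$, see
Lemma~\ref{lem:identity}. Hence nothing has to be differentiated in $h$. It
also suffices to know that the normalised solution of the recursion converges
to $\chi$, without any rate, and this follows from weak compactness.

Several ingredients have earlier sources. The recursion, its pairing with
$\chi$ in the case $h=h^*$, and the Tauberian route to the tail are taken from
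\cite[Section~5]{CL23}; for the percolation probability the recursion is in
\cite{AC20}. The Cauchy--Schwarz bound in Lemma~\ref{lem:q} appears in
\cite[Section~3]{CL25}. Survival probabilities of slightly supercritical
multi-type branching processes are a classical subject, see e.g.\
\cite{Hop92}. Closest to our approach is that of Bollobás, Janson and Riordan
\cite[Theorem~3.17]{BJR07}, who also pair the survival equation with the
critical eigenfunction. They consider Poisson offspring, their parameter
multiplies the kernel instead of moving a killing boundary, and they assume
that the analogue of our function $q$ is bounded. Finally, normalising small
solutions of a non-linear equation to obtain an eigenfunction in the limit is
a standard device, see \cite{Kra64}.

\section{Model and results}

Fix $d\ge2$ and a root $o$ in the $(d+1)$-regular tree $\T$. The forward tree
$\T^+$ is obtained by deleting one neighbour of $o$ together with all its
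descendants. Put
\begin{equation}
  \sigma_\nu^2\defeq\frac d{d-1},\qquad \sigma_Y^2\defeq\frac{d+1}d,
\end{equation}
let $\rho_\nu$ and $\rho_Y$ be the centred Gaussian densities with these
variances, and let $\nu(\D a)=\rho_\nu(a)\D a$. The Gaussian free field on
$\T$, normalised as in \cite[(3.2), (3.3)]{CL23}, is given by
\begin{equation}
  \label{eq:field}
  \phi_o\sim\nu,\qquad \phi_x=d^{-1}\phi_{\bar x}+Y_x\quad(x\ne o),
\end{equation}
where $\bar x$ is the parent of $x$, and the $Y_x$ have density $\rho_Y$ and
are independent of each other and of $\phi_o$. Its law is $P$. Starting
\eqref{eq:field} from $\phi_o=a$ gives the conditional law $P_a$, so that
$P=\int P_a\,\nu(\D a)$.

Write $\mathcal C_o^h$ for the component of $o$ in $\{x:\phi_x\ge h\}$; it is
empty if $\phi_o<h$. The critical height is
\begin{equation}
  \label{eq:hstar}
  h^*\defeq\inf\{h\in\R:P[\abs{\mathcal C_o^h}=\infty]=0\},
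\end{equation}
and the conditional percolation probabilities are
\begin{equation}
  \eta(h,a)\defeq P_a[\abs{\mathcal C_o^h}=\infty],\qquad
  \eta^+(h,a)\defeq P_a[\abs{\mathcal C_o^h\cap\T^+}=\infty].
\end{equation}
The symbols $\inp\cdot\cdot$ and $\norm\cdot$ always refer to $L^2(\nu)$, and
$\Id(a)=a$. The critical eigenfunction $\chi$ is defined in
Proposition~\ref{prop:chi} below.

The next three statements are Theorems~2.1, 2.3 and~2.6 of \cite{CL23}. The
first two describe the critical cluster.

\begin{theorem}
  \label{thm:critical}
  We have $\eta(h^*,a)=\eta^+(h^*,a)=0$ for each $a\in\R$. In particular,
  $\mathcal C_o^{h^*}$ is $P$-almost surely finite.
\end{theorem}

\begin{theorem}
  \label{thm:tail}
  Let $a\ge h^*$. Then, as $t\to\infty$,
  \begin{align}
    P_a[\abs{\mathcal C_o^{h^*}\cap\T^+}>t]&\sim C_1\chi(a)\,t^{-1/2},\\
    P_a[\abs{\mathcal C_o^{h^*}}>t]&\sim\frac{d+1}d\,C_1\chi(a)\,t^{-1/2},
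  \end{align}
  with
  \begin{equation}
    C_1\defeq\frac1{\sqrt\pi}
    \sqrt{\frac{2d}{d-1}\,\frac{\inp1\chi}{\inp\chi{\chi^2}}}.
  \end{equation}
\end{theorem}

The third describes the approach to $h^*$ from the supercritical side.

\begin{theorem}
  \label{thm:near}
  As $h\uparrow h^*$,
  \begin{equation}
    \frac{\eta^+(h,\cdot)}{h^*-h}\to C_2\chi
    \qquad\text{and}\qquad
    \frac{\eta(h,\cdot)}{h^*-h}\to\frac{d+1}d\,C_2\chi,
  \end{equation}
  both pointwise on $\R$ and in $L^2(\nu)$, with
  \begin{equation}
    C_2\defeq2\,\frac{d-1}{d+1}\,\frac{\inp\Id{\chi^2}}{\inp\chi{\chi^2}}.
  \end{equation}
\end{theorem}

\begin{remark}
  In \cite{CL23} the convergence in Theorem~\ref{thm:near} is stated in
  $L^{2-\varepsilon}(\nu)$, $\varepsilon\in(0,1]$. This follows from
  convergence in $L^2(\nu)$, as $\nu$ is a probability measure.
\end{remark}

\begin{remark}
  Since $\eta(h,a)$ and $\eta^+(h,a)$ are non-increasing in $h$,
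  Theorems~\ref{thm:critical} and~\ref{thm:near} show that both are
  continuous at $h=h^*$ for every $a$. Continuity at other heights is the
  subject of \cite[Theorem~5.1]{AC20}.
\end{remark}

The note is organised as follows. Section~\ref{sec:notation} introduces the
transition operator and a pointwise bound for it. Section~\ref{sec:critical}
contains the integral identity and the proof of Theorem~\ref{thm:critical}.
In Section~\ref{sec:tail} we evaluate the identity asymptotically and deduce
Theorem~\ref{thm:tail}. For Theorem~\ref{thm:near} it then only remains to
rewrite a constant, which is done in Section~\ref{sec:near}.

\section{Notation and useful results}
\label{sec:notation}

Here we collect what is needed about the one-step transition of the field.
Throughout, $c$ and $c'$ are positive finite constants that depend only on
$d$ and may vary between occurrences. For $g\in L^2(\nu)$ and $a\in\R$, set
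\begin{equation}
  \label{eq:K}
  K[g](a)\defeq d\int_\R g(x)\rho_Y\Big(x-\frac ad\Big)\D x
  =\inp{k(a,\cdot)}g,\qquad
  k(a,x)\defeq\frac{d\,\rho_Y(x-a/d)}{\rho_\nu(x)}.
\end{equation}
Because $d^{-2}\sigma_\nu^2+\sigma_Y^2=\sigma_\nu^2$, the function
$\rho_\nu(a)\rho_Y(x-a/d)$ is the density of a centred Gaussian pair with
equal variances. Hence $k$ is symmetric.

\begin{lemma}
  \label{lem:q}
  The function $q(a)\defeq\norm{k(a,\cdot)}$ equals
  $c\exp\big(a^2/(2(d^2+1)\sigma_\nu^2)\big)$. In particular, $q\ge c$ and
  $q\in L^4(\nu)$. For every $g\in L^2(\nu)$,
  \begin{equation}
    \label{eq:q}
    \abs{K[g]}\le\norm g\,q\quad\text{on }\R,
  \end{equation}
  and $K[g]$ is smooth and may be differentiated under the integral sign.
\end{lemma}

\begin{proof}
  We have $d^2(2\sigma_\nu^2-\sigma_Y^2)=(d^2+1)\sigma_\nu^2>0$, so
  completing the square gives
  \begin{equation*}
    q(a)^2=c\int_\R\exp\Big(\frac{x^2}{2\sigma_\nu^2}
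      -\frac{(x-a/d)^2}{\sigma_Y^2}\Big)\D x
    =c'\exp\Big(\frac{a^2}{(d^2+1)\sigma_\nu^2}\Big).
  \end{equation*}
  Thus $q\in L^4(\nu)$, since $d^2+1>4$. The bound \eqref{eq:q} is the
  Cauchy--Schwarz inequality. The last claim holds because $K[g]$ is a
  Gaussian function times a two-sided Laplace transform that converges
  absolutely on all of $\R$.
\end{proof}

It follows that $K$ is bounded and self-adjoint on $L^2(\nu)$. Killing below
the critical height turns it into the operator
$L[g]\defeq1_{[h^*,\infty)}K[1_{[h^*,\infty)}g]$, about which we use the
following fact.

\begin{proposition}[\cite{Szn16}, Propositions~3.1 and~3.3]
  \label{prop:chi}
  The height $h^*$ is finite, and $1$ is a simple eigenvalue of $L$ on
  $L^2(\nu)$. Its eigenspace is spanned by a function $\chi$ with
  $\norm\chi=1$ that is zero on $(-\infty,h^*)$ and is continuous and
  strictly positive on $[h^*,\infty)$.
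\end{proposition}

The smooth function $\psi\defeq K[\chi]$ continues $\chi$ to the left of
$h^*$. By the eigenvalue equation and \eqref{eq:q},
\begin{equation}
  \label{eq:psi}
  \chi=1_{[h^*,\infty)}\psi\qquad\text{and}\qquad0\le\chi\le\psi\le q.
\end{equation}

\section{Absence of percolation at the critical height}
\label{sec:critical}

This section establishes the identity on which all three proofs rest, and
derives Theorem~\ref{thm:critical} from it. For $h\le h^*$ and $s\ge0$, define
the $[0,1]$-valued functions
\begin{equation}
  \begin{split}
    u(a)&\defeq1-E_a\big[e^{-s\abs{\mathcal C_o^h\cap\T^+}};\,
      \abs{\mathcal C_o^h\cap\T^+}<\infty\big],\\
    \tilde u(a)&\defeq1-E_a\big[e^{-s\abs{\mathcal C_o^h}};\,
      \abs{\mathcal C_o^h}<\infty\big].
  \end{split}
\end{equation}
Their dependence on $(h,s)$ is left implicit. For $s=0$ they equal
$\eta^+(h,\cdot)$ and $\eta(h,\cdot)$.

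If $a\ge h$, the cluster consists of $o$ and of the forward clusters of its
children, of which there are $d$ in $\T^+$ and $d+1$ in $\T$. By
\eqref{eq:field}, the sizes $T_i$ of these forward clusters are independent
under $P_a$, and $E_a[e^{-sT_i};T_i<\infty]=1-K[u](a)/d$. Therefore
\begin{equation}
  \label{eq:recursion}
  \begin{split}
    u&=1_{[h,\infty)}\big(1-e^{-s}(1-K[u]/d)^d\big),\\
    \tilde u&=1_{[h,\infty)}\big(1-e^{-s}(1-K[u]/d)^{d+1}\big).
  \end{split}
\end{equation}
The non-linear part of the first equation is described by
$f(x)\defeq(1-x/d)^d-1+x$, $x\in[0,d]$. This function is strictly convex, with
$f(0)=f'(0)=0$ and $f''\le f''(0)=(d-1)/d$. Hence
\begin{equation}
  \label{eq:f}
  cx^2\le f(x)\le x^2\ \text{ on }[0,d],\qquad
  f(x)\sim\frac{d-1}{2d}\,x^2\ \text{ as }x\downarrow0.
\end{equation}

\begin{lemma}
  \label{lem:identity}
  For all $h\le h^*$ and $s\ge0$,
  \begin{equation}
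    \label{eq:identity}
    \inp[\big]\chi{f(K[u])}
    =\int_h^{h^*}\psi u\D\nu+(e^s-1)\inp\chi{1-u}.
  \end{equation}
\end{lemma}

\begin{proof}
  On $[h,\infty)$, which contains the support of $\chi$, the first line of
  \eqref{eq:recursion} can be rewritten as
  \begin{equation*}
    f(K[u])=K[u]-u+(e^s-1)(1-u).
  \end{equation*}
  Take the scalar product with $\chi$. By self-adjointness,
  $\inp\chi{K[u]-u}=\inp{\psi-\chi}u$. This is the integral in
  \eqref{eq:identity}, because $\psi-\chi=1_{(-\infty,h^*)}\psi$ and $u=0$ on
  $(-\infty,h)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
  For $(h,s)=(h^*,0)$ the right-hand side of \eqref{eq:identity} is zero. By
  \eqref{eq:f} and the positivity of $\chi$, the continuous function $K[u]$
  vanishes on $[h^*,\infty)$. Now \eqref{eq:recursion} gives $u=\tilde u=0$
  everywhere. Integrating against $\nu$ yields the claim for~$P$.
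\end{proof}

\section{Tail of the size of the critical cluster}
\label{sec:tail}

We now turn to Theorem~\ref{thm:tail}. It will follow from the behaviour of
$u$ and $\tilde u$ for small $s$, through this case of Karamata's Tauberian
theorem.

\begin{proposition}[\cite{BGT89}, Corollary~8.1.7]
  \label{prop:tauber}
  Let $X$ be a $[0,\infty)$-valued random variable and $C>0$. If
  $1-E[e^{-sX}]\sim C\sqrt{\pi s}$ as $s\downarrow0$, then
  $P[X>t]\sim Ct^{-1/2}$ as $t\to\infty$.
\end{proposition}

We let $h$ vary together with $s$, so that the same argument also serves for
Theorem~\ref{thm:near}. Unless stated otherwise, limits in this section are
taken as $(h,s)\to(h^*,0)$, with $h\le h^*$, $s\ge0$ and $(h,s)\ne(h^*,0)$.
Put
\begin{equation}
  m\defeq\norm u\qquad\text{and}\qquad w\defeq u/m.
\end{equation}
Here $m>0$. Indeed, if $m=0$, then $K[u]=0$, so \eqref{eq:recursion} forces
$s=0$ and $\eta(h,\cdot)=\tilde u=0$, whence $h=h^*$ by \eqref{eq:hstar}.

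\begin{proposition}
  \label{prop:main}
  We have $u/m\to\chi$ and $\tilde u/m\to\frac{d+1}d\chi$, pointwise on $\R$
  and in $L^2(\nu)$. Moreover,
  \begin{equation}
    \label{eq:balance}
    \frac{d-1}{2d}\inp\chi{\chi^2}\,m^2
    \sim\chi(h^*)^2\rho_\nu(h^*)\,(h^*-h)\,m+\inp1\chi\,s.
  \end{equation}
\end{proposition}

Two lemmas prepare the proof. The first controls the size of $u$, and the
second its shape.

\begin{lemma}
  \label{lem:size}
  We have $m\to0$ and $s/m\to0$.
\end{lemma}

\begin{proof}
  As $0\le u\le1$, the right-hand side of \eqref{eq:identity} tends to zero.
  By \eqref{eq:f} and the positivity of $\chi$, it follows that $K[u]\to0$ in
  $\nu$-measure on $[h^*,\infty)$. Since $\nu([h,h^*))\to0$,
  \eqref{eq:recursion} shows that $u\to0$ in $\nu$-measure on $\R$, and so
  $m\to0$ by bounded convergence. Next, \eqref{eq:identity}, \eqref{eq:f},
  \eqref{eq:q} and \eqref{eq:psi} give
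  \begin{equation*}
    s\big(\inp1\chi-m\big)\le(e^s-1)\inp\chi{1-u}
    \le\inp[\big]\chi{f(K[u])}\le m^2\int q^3\D\nu.
  \end{equation*}
  Thus $s=O(m^2)$, which proves the second claim.
\end{proof}

This allows us to linearise the recursion. For $n\in\{d,d+1\}$ and
$x\in[0,d]$, Taylor's formula gives
$\abs{1-e^{-s}(1-x/d)^n-nx/d}\le s+x^2$. We insert $x=K[u]\le mq$, divide by
$m$, and use Lemma~\ref{lem:size} and $q\ge c$. The result is
\begin{equation}
  \label{eq:linear}
  \abs[\big]{w-1_{[h,\infty)}K[w]}
  +\abs[\Big]{\frac{\tilde u}m-\frac{d+1}d\,1_{[h,\infty)}K[w]}
  \le2\Big(\frac sm+mq^2\Big)\le o(1)\,q^2.
\end{equation}
Here and below $o(1)$ depends on $(h,s)$ but not on the argument $a$. Recall
from Lemma~\ref{lem:q} that $q^2\in L^2(\nu)$.

\begin{lemma}
  \label{lem:shape}
  We have $\norm{w-\chi}\to0$.
\end{lemma}

\begin{proof}
  Since $\norm w=1$, every sequence of parameters tending to $(h^*,0)$ has a
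  subsequence along which $w$ converges weakly in $L^2(\nu)$, say to $g$.
  Along it, $K[w]\to K[g]$ pointwise by \eqref{eq:K}, while
  $\abs{K[w]}\le q$. Dominated convergence and \eqref{eq:linear} now show that
  $w\to1_{[h^*,\infty)}K[g]$ in norm. The weak and strong limits agree, so
  \begin{equation*}
    g=1_{[h^*,\infty)}K[g],\qquad\norm g=1,\qquad g\ge0.
  \end{equation*}
  In particular $g$ vanishes on $(-\infty,h^*)$, and $L[g]=g$.
  Proposition~\ref{prop:chi} yields $g=\chi$. As the limit does not depend on
  the subsequence, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
  By \eqref{eq:q} and Lemma~\ref{lem:shape},
  $\abs{K[w]-\psi}\le\norm{w-\chi}\,q=o(1)\,q$. So \eqref{eq:linear} becomes
  \begin{equation}
    \label{eq:profile}
    \abs[\Big]{\frac um-1_{[h,\infty)}\psi}
    +\abs[\Big]{\frac{\tilde u}m-\frac{d+1}d\,1_{[h,\infty)}\psi}
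    \le o(1)\,q^2.
  \end{equation}
  Since $h\le h^*$, \eqref{eq:psi} shows that $1_{[h,\infty)}\psi\to\chi$ at
  every point and in $L^2(\nu)$. This proves the first assertion.

  For \eqref{eq:balance}, we evaluate the three terms of \eqref{eq:identity}.
  As $K[u]=mK[w]$ with $m\to0$ and $K[w]\to\psi$, \eqref{eq:f} shows that
  $m^{-2}\chi f(K[u])\to\frac{d-1}{2d}\chi^3$ pointwise. These functions are
  bounded by $q^3\in L^1(\nu)$, and therefore
  \begin{equation*}
    \inp[\big]\chi{f(K[u])}
    =\Big(\frac{d-1}{2d}\inp\chi{\chi^2}+o(1)\Big)m^2.
  \end{equation*}
  By \eqref{eq:profile} and the continuity of $\psi$ and $q$, both $\psi$ and
  $u/m$ equal $\chi(h^*)+o(1)$ uniformly on $[h,h^*]$. Hence
  \begin{equation*}
    \int_h^{h^*}\psi u\D\nu
    =\big(\chi(h^*)^2\rho_\nu(h^*)+o(1)\big)(h^*-h)\,m.
  \end{equation*}
  Finally, $(e^s-1)\inp\chi{1-u}=(\inp1\chi+o(1))s$, because
  $0\le\inp\chi u\le m$. All three limiting coefficients are strictly
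  positive, so \eqref{eq:balance} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
  Take $h=h^*$ and let $s\downarrow0$. Then \eqref{eq:balance} says that
  $m\sim C_1\sqrt{\pi s}$. For $a\ge h^*$ we have $\chi(a)>0$, and
  Proposition~\ref{prop:main} gives
  \begin{equation*}
    u(a)\sim C_1\chi(a)\sqrt{\pi s},\qquad
    \tilde u(a)\sim\frac{d+1}d\,C_1\chi(a)\sqrt{\pi s}.
  \end{equation*}
  Both cluster sizes are $P_a$-almost surely finite by
  Theorem~\ref{thm:critical}, so Proposition~\ref{prop:tauber} applies to them
  and gives the two claims.
\end{proof}

\section{Near-critical behaviour of the percolation probability}
\label{sec:near}

It remains to prove Theorem~\ref{thm:near}. The case $s=0$ of
Proposition~\ref{prop:main} already contains the linear asymptotics, with a
constant expressed through the boundary value $\chi(h^*)$. An integration by
parts shows that this constant is $C_2$. The way self-adjointness enters the
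computation is as in the proof of \cite[Lemma~6.9]{CL23}.

\begin{lemma}
  \label{lem:boundary}
  The critical eigenfunction satisfies
  \begin{equation}
    \chi(h^*)^2\rho_\nu(h^*)=\frac{(d-1)^2}{d(d+1)}\inp\Id{\chi^2}.
  \end{equation}
\end{lemma}

\begin{proof}
  By \eqref{eq:psi} and $q\in L^4(\nu)$, the functions $\Id\,\chi$ and
  $\Id\,\psi$ lie in $L^2(\nu)$. We differentiate $\psi=K[\chi]$ under the
  integral sign, using $\rho_Y'(y)=-\frac d{d+1}\,y\rho_Y(y)$, and get
  \begin{equation*}
    (d+1)\psi'=K[\Id\,\chi]-d^{-1}\Id\,\psi.
  \end{equation*}
  Since $\inp\chi{K[\Id\,\chi]}=\inp\psi{\Id\,\chi}$ and $\psi\chi=\chi^2$,
  this implies
  \begin{equation*}
    \inp\chi{\psi'}=\frac{d-1}{d(d+1)}\inp\Id{\chi^2}.
  \end{equation*}
  By Lemma~\ref{lem:q}, $\psi^2\rho_\nu\le q^2\rho_\nu$ vanishes at infinity.
  As $\rho_\nu'=-\frac{d-1}d\,\Id\,\rho_\nu$, we obtain
  \begin{equation*}
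    \chi(h^*)^2\rho_\nu(h^*)=-\int_{h^*}^\infty(\psi^2\rho_\nu)'(a)\D a
    =\frac{d-1}d\inp\Id{\chi^2}-2\inp\chi{\psi'}.
  \end{equation*}
  The last two displays together give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
  Take $s=0$, so that $u=\eta^+(h,\cdot)$ and $\tilde u=\eta(h,\cdot)$, and
  let $h\uparrow h^*$. Dividing \eqref{eq:balance} by $(h^*-h)m>0$ and using
  Lemma~\ref{lem:boundary}, we find
  \begin{equation*}
    \frac m{h^*-h}\to
    \frac{2d}{d-1}\,\frac{\chi(h^*)^2\rho_\nu(h^*)}{\inp\chi{\chi^2}}=C_2.
  \end{equation*}
  The theorem now follows from the convergence of $u/m$ and $\tilde u/m$ in
  Proposition~\ref{prop:main}.
\end{proof}

\begin{remark}
  By Lemma~\ref{lem:boundary}, relation \eqref{eq:balance} reads
  $m^2\sim C_2(h^*-h)m+\pi C_1^2s$. Solving for $m$ gives the crossover
  between the regimes of Theorems~\ref{thm:tail} and~\ref{thm:near}: as
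  $h\uparrow h^*$ and $s\downarrow0$, at arbitrary relative speeds,
  \begin{equation*}
    u(a)\sim\frac{\chi(a)}2\Big(C_2(h^*-h)
      +\sqrt{C_2^2(h^*-h)^2+4\pi C_1^2s}\,\Big),\qquad a\ge h^*.
  \end{equation*}
\end{remark}

\end{document}
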